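\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\begin{document}

\title{Delay-coordinate kernels and Koopman spectra: the exact rate of convergence and the joint limit of delays and samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Das and Giannakis showed that Markov operators built from Gaussian kernels on $Q$ delay coordinates converge in norm, as $Q\to\infty$, to a compact operator that commutes with the Koopman operator. We determine the rate of this convergence, up to constant factors, for every ergodic system and every bounded observation map into $\R^d$. For the symmetric Markov normalization, the rate is an explicit functional of the spectral measure of the observation map. The diffusion maps normalization adds one explicit term, which can be dominant. We also consider the matrices computed from $N$ samples of one trajectory. They converge almost surely as $Q$ and $N$ tend to infinity in any manner, and we characterize the equidistributed trajectories on which they do so. No mixing, smoothness, or continuity of eigenfunctions is assumed.
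\end{abstract}

\section{Introduction}

Time series produced by nonlinear systems often contain persistent oscillations superposed on a chaotic background. A common way to separate the two is to embed the data in a space of delay coordinates and diagonalize a kernel matrix built from the embedded points \cite{GM12,BCGS13}. Two parameters govern the outcome: the number $Q$ of delays and the number $N$ of samples.

The operator-theoretic formulation of ergodic theory explains why such methods work. Extending a result for quasiperiodic systems \cite{G19}, Das and Giannakis \cite[Theorem~1]{DG} proved that the Markov operator $P_Q$ associated with $Q$ delays converges in norm to a compact operator $P$ commuting with the Koopman operator. The eigenspaces of $P$ at nonzero eigenvalues are therefore spanned by Koopman eigenfunctions. They also proved that, for fixed $Q$, the data-driven operators $P_{Q,N}$ converge spectrally to $P_Q$ as $N\to\infty$.

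These results leave two questions open. The first is how close $P_Q$ is to $P$. The commutator of $P_Q$ with the Koopman operator is $O(1/Q)$ \cite{DG}, and Giannakis \cite{G21} used a bound of this kind to construct approximate eigenfunctions at finite delay. It does not control $\|P_Q-P\|$. The convergence proofs in \cite{DG,G21} use the ergodic theorem in the Hilbert--Schmidt norm and give no rate. Rates in the mean ergodic theorem are well understood \cite{Kach}, but we will see that the Hilbert--Schmidt error can be of order $Q^{-1/2}$ when the operator-norm error is of order $Q^{-1}$. For linear (covariance) kernels, operator-norm bounds follow from work of Strichartz \cite{Str} and Last \cite{Last} when the spectral measure is uniformly H\"older continuous. That hypothesis excludes the eigenvalues which the method is designed to find.

The second question is whether $N$ must tend to infinity before $Q$. This order of limits is used in \cite{DG,G21}, and also in the corresponding theorem of Zhen, Chapron, M\'emin and Peng for covariance kernels \cite{ZCMP}.

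The main contribution of this paper is an answer to both questions for arbitrary ergodic systems. We give matching upper and lower bounds for the rate in $Q$, and a necessary and sufficient condition on a trajectory for the unrestricted joint limit in $Q$ and $N$. The condition holds almost surely. The proofs rest on a two-sided comparison between normalized Gaussian kernels and covariance kernels, and on a Hilbert inequality with vector weights.

\section{Assumptions and statement of main results}\label{sec:main}

\begin{Assumption}\label{as:1}
$T$ is an invertible, ergodic, measure-preserving transformation of a standard probability space $(M,\mu)$. The observation map $F:M\to\R^d$ is measurable and essentially bounded.
\end{Assumption}

This assumption is in force throughout. It covers the setting of \cite{DG}, where $T=\Phi^{\Delta t}$ for a continuous flow, $\mu$ has compact support, and $F$ is continuous. Inner products are conjugate-linear in the first argument. Unmarked norms are $L^2$ norms of functions and operator norms of operators. We write $\Pi$ for the orthogonal projection onto functions of mean zero.

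\paragraph{Kernel integral operators.} Fix a bandwidth $\epsilon>0$, and set
\[
d_Q^2(x,y)=\frac1Q\sum_{q=0}^{Q-1}|F(T^qx)-F(T^qy)|^2,\qquad k_Q=e^{-d_Q^2/\epsilon}.
\]
Let $K_Q$ be the integral operator on $L^2(\mu)$ with kernel $k_Q$. We consider two Markov normalizations. The operator $P_Q$ of \cite{DG} uses the diffusion maps normalization \cite{CL}, and has kernel
\begin{equation}\label{eq:PQ}
\frac{k_Q(x,y)}{\sigma_Q(x)\rho_Q(y)},\qquad \rho_Q=K_Q1,\quad \sigma_Q=K_Q(1/\rho_Q).
\end{equation}
It is similar to a self-adjoint operator. The symmetric, or Sinkhorn, normalization $S_Q$ \cite{Sink,WR} is both Markov and self-adjoint. Its kernel is
\begin{equation}\label{eq:SQ}
\psi_Q(x)k_Q(x,y)\psi_Q(y),\qquad \psi_Q>0,\quad \psi_Q\,K_Q\psi_Q=1.
\end{equation}
The existence and uniqueness of $\psi_Q$ are recalled in Section~\ref{sec:kernel}.

It is convenient to work with $f=\sqrt{2/\epsilon}\,(F-\int F\,d\mu)$ and $b=\operatorname{ess\,sup}|f|^2$. Then $k_Q(x,y)=a_Q(x)e^{c_Q(x,y)}a_Q(y)$, where
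\begin{equation}\label{eq:cQ}
c_Q(x,y)=\frac1Q\sum_{q=0}^{Q-1}f(T^qx)\cdot f(T^qy),\qquad a_Q(x)=e^{-c_Q(x,x)/2}.
\end{equation}

\paragraph{The spectral measure of the observation map.} Let $\T=\R/2\pi\mathbb Z$, with $|\theta|$ the distance from $\theta$ to $0$. The Koopman operator $U\phi=\phi\circ T$ has a spectral resolution $U=\int_\T e^{i\theta}\,dE(\theta)$. Define
\[
\nu_{ij}(A)=\langle f_i,E(A)f_j\rangle,\qquad \tau=\tr\nu,\qquad \Lambda=\sum_{i,j=1}^d\nu_{ij}\times\nu_{ji}.
\]
Since $\Lambda(A\times B)=\tr(\nu(A)\nu(B))$, we have $0\le\Lambda\le\tau\times\tau$, with $\Lambda=\tau\times\tau$ if $d=1$. The rate of convergence will be expressed through
\begin{equation}\label{eq:gamma}
\gamma(Q)=\sup_{|I|=1/Q}\left(\iint_{\theta\in I,\ \theta'\in\T\setminus\{\theta\}}\frac{d\Lambda(\theta,\theta')}{1+Q^2|\theta-\theta'|^2}\right)^{1/2},
\end{equation}
where $I$ ranges over arcs of length $1/Q$. By dominated convergence, $\gamma(Q)\to0$.

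\paragraph{The limit operator.} Let $m=\sum_\theta m_\theta\delta_\theta$ be the atomic part of $\tau$, and let $\Gamma$ be the group generated by its atoms. Since $f$ is real and has mean zero, $m_{-\theta}=m_\theta$ and $m_0=0$. Define positive numbers $g_\theta$, $\lambda_\theta$ and an operator $P$ by
\begin{equation}\label{eq:P}
\sum_{n\ge0}\frac{m^{*n}}{n!}=\sum_{\theta\in\Gamma}g_\theta\delta_\theta,\qquad \lambda_\theta=\frac{g_\theta}{g_0},\qquad P=\sum_{\theta\in\Gamma}\lambda_\theta E(\{\theta\}).
\end{equation}
As shown in Section~\ref{sec:spectral}, $P$ is a trace-class Markov operator commuting with $U$. Finally, put $\beta_Q=\|\Pi Pa_Q\|$.

We write $A\lesssim B$ if $A$ is at most a constant times $B$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Unless stated otherwise, \emph{the constants depend only on $b$ and $d$}. In particular, they depend neither on $Q$ nor on the dynamics.

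\begin{thm}[exact rate]\label{thm:rate}
For every $Q\ge1$:
\begin{enumerate}[(i)]
\item $\sup_{R\ge Q}\|S_R-P\|\asymp\gamma(Q)$.
\item $\|P_Q-P\|\asymp\|S_Q-P\|+\beta_Q$. Hence
\[
\sup_{R\ge Q}\|P_R-P\|\asymp\gamma(Q)+\sup_{R\ge Q}\beta_R .
\]
\item $\beta_Q\lesssim\sup_{\theta\in\Gamma\setminus\{0\}}\lambda_\theta/(1+Q|\theta|)$. In particular $\beta_Q\to0$, and $\beta_Q=0$ if $\tau$ has no atoms.
\end{enumerate}
\end{thm}

Thus \eqref{eq:P} is the limit operator of \cite{DG}. By Weyl's inequality, the ordered eigenvalues of $S_Q$ converge to those of $P$ uniformly, with error $O(\gamma(Q))$. Section~\ref{sec:examples} shows that neither the supremum in (i) nor the term $\beta_Q$ in (ii) can be removed.

\begin{cor}\label{cor:rates}
\begin{enumerate}[(i)]
\item If $\tau$ has no atoms, for instance if $T$ is weakly mixing, then for every $Q$,
\[
\|P_Q-P\|\asymp\|S_Q-P\|\asymp\sup_{|I|=1/Q}\tau(I).
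\]
In particular, the error is $O(1/Q)$ if and only if $\tau$ has a bounded density.
\item Suppose that $\nu$ is the sum of finitely many atoms and a measure with continuous density $\varrho$. If $\tr(\nu(\{\theta\})\varrho(\theta))>0$ for some atom $\theta$, then $\sup_{R\ge Q}\|S_R-P\|$ has exact order $Q^{-1/2}$. Otherwise it is $o(Q^{-1/2})$. The same holds for $P_R$ if there is $\kappa$ such that every nonzero sum $\theta$ of $n$ atoms satisfies $|\theta|\ge e^{-\kappa n}$.
\item Either $S_Q=P$ for all $Q$, or $\inf_Q\big(Q\sup_{R\ge Q}\|S_R-P\|\big)>0$.
\end{enumerate}
\end{cor}

The next result treats unnormalized kernels, which are the ones used in \cite{G21}, and allows other shape functions. Let $e_Q(x)=c_Q(x,x)-\int|f|^2d\mu$ be the error in the ergodic average of $|f|^2$.

\begin{thm}\label{thm:shape}
Let $h$ be real analytic near $[0,2b]$, with $h'\neq0$ on that interval. The operators $K_Q^h$ with kernels $h(d_Q^2/\epsilon)$ converge to an operator $K^h$, and
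\[
\|K^h_Q-K^h\|\asymp\|S_Q-P\|+\|e_Q\|,
\]
with constants depending only on $b$, $h$ and $m$.
\end{thm}

\begin{rk}
Suppose that $f\ne0$ and $|f|^2$ have summable correlations, and that the asymptotic variance of $|f|^2$ is positive. Then $K_Q$ converges at the exact rate $Q^{-1/2}$, while $P_Q$ and $S_Q$ converge at the exact rate $Q^{-1}$. Markov normalization therefore doubles the order of convergence. It does so by removing the factors $a_Q$, a mechanism known from the study of heteroskedastic noise \cite{LCK}.
\end{rk}

\paragraph{Finite trajectories.} Let $x_n=T^nx_0$ and $y_n=f(x_n)$.

\begin{Assumption}\label{as:2}
The sequence $(y_n)_{n\ge0}$ is bounded, and for every $B\ge1$ and every continuous $\varphi:\R^{dB}\to\R$,
\[
\frac1N\sum_{n<N}\varphi(y_n,\dots,y_{n+B-1})\longrightarrow\int\varphi(f,\dots,f\circ T^{B-1})\,d\mu .
\]
\end{Assumption}

This holds for $\mu$-a.e.\ $x_0$. In the setting of \cite{DG}, it holds for every point in the basin of $\mu$ whose forward orbit is relatively compact.

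Equip $\{0,\dots,N-1\}$ with the uniform probability measure. Let $P_{Q,N}$ and $S_{Q,N}$ be the normalizations \eqref{eq:PQ} and \eqref{eq:SQ} of the kernel $k_Q(x_n,x_{n'})$ on this space. They are computed from $F(x_0),\dots,F(x_{N+Q-2})$. Let $P_{\infty,N}$ be the operator with kernel $\sum_{\theta\in\Gamma}\lambda_\theta e^{i(n-n')\theta}$. This is the kernel of $P$ evaluated along a typical orbit, and it does not depend on the orbit.

\begin{thm}[joint limit]\label{thm:joint}
Under Assumption~\ref{as:2}, the following are equivalent:
\begin{enumerate}[(a)]
\item $\|P_{Q,N}-P_{\infty,N}\|\to0$ as $\min(Q,N)\to\infty$.
\item $\|P_{N,N}-P_{\infty,N}\|\to0$ as $N\to\infty$.
\item $\big|\frac1N\sum_{n<N}e^{-in\theta}y_n\big|^2\to m_\theta$ for every atom $\theta$ of $\tau$.
\end{enumerate}
The same equivalence holds with $S_{Q,N}$ in place of $P_{Q,N}$. The conditions hold for $\mu$-a.e.\ $x_0$.
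\end{thm}

Condition (c) is known in diffraction theory as the consistent phase property, and is closely related to the notion of a Wiener--Wintner point \cite{LSS,LS,BCKO}. Both (c) and Assumption~\ref{as:2} are unaffected by changing $y_n$ by $o(1)$. In the setting of \cite{DG}, they therefore hold on the stable sets of almost all points. They need not hold together on the rest of the basin; see Section~\ref{sec:examples}.

\begin{cor}[spectral convergence in a single limit]\label{cor:spec}
Suppose that Assumption~\ref{as:2} and (c) hold, and let $\min(Q,N)\to\infty$. Let $\lambda>0$ be an eigenvalue of $P$, and fix a closed disk around $\lambda$ containing neither $0$ nor any other eigenvalue. The spectral projection of $P_{Q,N}$ for this disk differs in norm by $o(1)$ from the orthogonal projection onto the span of the vectors $(e^{in\theta})_{n<N}$ with $\lambda_\theta=\lambda$. The eigenvalues of the compression of the cyclic shift to its range converge to the corresponding Koopman eigenvalues $e^{i\theta}$. The same holds for $S_{Q,N}$.
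\end{cor}

\paragraph{Outline of the paper.} Section~\ref{sec:spectral} collects spectral identities. Section~\ref{sec:kernel} reduces the study of the Markov operators to that of covariance operators, whose rate of convergence is found in Section~\ref{sec:cov}. Theorems~\ref{thm:rate} and~\ref{thm:shape} and Corollary~\ref{cor:rates} are proved in Section~\ref{sec:proofs}, and the results on finite trajectories in Section~\ref{sec:data}. Section~\ref{sec:examples} contains examples.

\section{Spectral preliminaries}\label{sec:spectral}

\paragraph{Koopman eigenfunctions.} By ergodicity, the eigenvalues of $U$ are simple and form a group. For $\theta\in\Gamma$, choose $z_\theta$ with $Uz_\theta=e^{i\theta}z_\theta$ and $|z_\theta|=1$. The projection $E(\{\theta\})$ has kernel $\chi_\theta(x,y)=z_\theta(x)\overline{z_\theta(y)}$, and $\chi_\theta\chi_{\theta'}=\chi_{\theta+\theta'}$. Moreover, $m_\theta=\sum_i|\langle z_\theta,f_i\rangle|^2$ and $\sum_\theta m_\theta\le b$. The kernel
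\[
c=\sum_\theta m_\theta\chi_\theta
\]
is real and symmetric, and expanding the exponential gives $e^c=\sum_\theta g_\theta\chi_\theta$. Hence
\begin{equation}\label{eq:Pkernel}
P\text{ has kernel }e^c/g_0,\qquad 1\le g_0\le e^b,\qquad P1=1,\qquad \sum_\theta\lambda_\theta\le e^b .
\end{equation}
The closure of $\ran P$ is the closed span of $\{z_\theta:\theta\in\Gamma\}$. If $T$ belongs to a measure-preserving flow, the flow preserves each eigenspace of $U$, so $P$ commutes with the whole Koopman group.

\paragraph{Covariance operators.} Let $C_Q$ and $C$ be the operators with kernels $c_Q$ and $c$. They are self-adjoint and annihilate constants. With $J:\C^d\to L^2(\mu)$ given by $J\xi=\sum_i\xi_if_i$, we have $C_1=JJ^*$ and $C=\sum_\theta E(\{\theta\})C_1E(\{\theta\})$. Since $C$ commutes with $E$,
\begin{equation}\label{eq:avg}
C_Q-C=\frac1Q\sum_{q<Q}U^qYU^{-q},\qquad Y:=C_1-C .
\end{equation}
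From $\nu(A)=J^*E(A)J$ we obtain, for Borel sets $A,B\subset\T$,
\begin{equation}\label{eq:HS}
\|E(A)C_1E(B)\|_{\HS}^2=\Lambda(A\times B).
\end{equation}
The operator $E(A)CE(A)$ is the Hilbert--Schmidt orthogonal projection of $E(A)C_1E(A)$ onto the closed span of the $E(\{\theta\})$. Its squared norm is $\sum_{\theta\in A}m_\theta^2$, which by Fubini's theorem and \eqref{eq:HS} is the $\Lambda$-measure of the diagonal of $A\times A$. Therefore
\begin{equation}\label{eq:HSdiag}
\|E(A)YE(A)\|_{\HS}^2=\Lambda\{(\theta,\theta')\in A\times A:\theta\neq\theta'\}.
\end{equation}

\section{From Gaussian kernels to covariance kernels}\label{sec:kernel}

In this section the underlying probability space is arbitrary, so the results apply both to $\mu$ and to a finite sample. Approximating a nonlinear kernel matrix by a covariance matrix is a familiar idea in high-dimensional statistics \cite{ElK}. Here we need a two-sided comparison that holds without any smallness assumption.

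\subsection{Schur multipliers}

For a bounded kernel $u$, let $\|u\|$ be the norm of its integral operator on $L^2$. Products and exponentials of kernels are pointwise. If $|u|\le v$, then $\|u\|\le\|v\|$. We call $u$ a \emph{$\kappa$-multiplier} if $|u|\le\kappa$ and $\|uv\|\le\kappa\|v\|$ for all bounded kernels $v$. A function of one variable bounded by $\kappa$ is a $\kappa$-multiplier. If $u$ is a $\kappa$-multiplier, the power series shows that $e^u$ is an $e^\kappa$-multiplier.

A \emph{Gram kernel with bound $b$} is a real kernel $u(x,y)=\sum_j\xi_j(x)\overline{\xi_j(y)}$ with $\sum_j|\xi_j|^2\le b$. Both $c_Q$ and $c$ are of this form. By Schur's classical argument, such a kernel is a $b$-multiplier. Indeed, the form of $uv$ on $(\phi,\phi')$ is the sum over $j$ of the forms of $v$ on $(\bar\xi_j\phi,\bar\xi_j\phi')$, and the Cauchy--Schwarz inequality applies. Powers of a Gram kernel are Gram kernels, so its exponential defines a positive semidefinite operator.

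\begin{lem}\label{lem:exp}
If $\ell$ and $\ell'$ are real $\kappa$-multipliers, then
\[
\tfrac13e^{-\kappa}\|\ell'-\ell\|\le\|e^{\ell'}-e^\ell\|\le e^\kappa\|\ell'-\ell\| .
\]
\end{lem}

\begin{proof}
Put $u=\ell'-\ell$. The upper bound follows from $e^{\ell'}-e^\ell=u\int_0^1e^{t\ell'+(1-t)\ell}\,dt$. For the lower bound, let
\[
w_+=e^u-1=e^{-\ell}(e^{\ell'}-e^\ell),\qquad w_-=1-e^{-u}=e^{-\ell'}(e^{\ell'}-e^\ell).
\]
Both have norm at most $e^\kappa\|e^{\ell'}-e^\ell\|$. Pointwise, $0\le u-w_-\le w_+-w_-$. Hence $\|u\|\le\|w_-\|+\|w_+-w_-\|$.
\end{proof}

\subsection{Markov normalization}

\begin{prop}\label{prop:compare}
Let $c,c'$ be any Gram kernels with bound $b$, and let $C,C'$ be their operators. Let $P$ have kernel $e^c/Z$, where $1\le Z\le e^b$. Let $a$ be a function with $e^{-b/2}\le a\le1$. Then the normalizations \eqref{eq:PQ} and \eqref{eq:SQ} of $a(x)e^{c'(x,y)}a(y)$ are well defined. Denote them by $P'$ and $S'$, and put
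\[
\delta=\|C'-C\|,\quad \delta_0=\|\Pi(C'-C)\Pi\|,\quad \eta=\|P1-1\|,\quad \beta=\|\Pi Pa\| .
\]
With constants depending only on $b$,
\[
\delta_0\lesssim\|S'-P\|\lesssim\delta+\eta,\qquad \delta_0\lesssim\|P'-P\|\lesssim\delta+\eta+\beta,\qquad \beta\lesssim\|P'-P\|+\delta .
\]
\end{prop}

\begin{proof}
Let $G=ZP$ and $G'$ have kernels $e^c$ and $e^{c'}$. By Lemma~\ref{lem:exp}, $\|G'-G\|\lesssim\delta$.

The kernel of $S'$ is $v(x)e^{c'(x,y)}v(y)$, where $v>0$ solves $vG'v=1$. Any solution satisfies $1/v=G'v\asymp\int v$, and integrating the equation gives $(\int v)^2\asymp1$. So $v\asymp1$. Existence and uniqueness follow from the usual contraction argument. The derivative of $\phi\mapsto\log G'e^\phi$ is a Markov operator whose kernel is at least $e^{-2b}e^{\phi(y)}/\int e^\phi$. Thus $\phi\mapsto-\log G'e^\phi$ contracts the oscillation norm on real $L^\infty$ modulo constants by the factor $1-e^{-2b}$. Its fixed point makes $e^\phi G'e^\phi$ constant, and exactly one positive multiple of $e^\phi$ solves the equation.

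Both $S'$ and $P'$ have kernels of the form $e^{c'(x,y)}/(s(x)r(y))$ with $r,s\asymp1$. For $S'$, take $r=s=1/v$. For $P'$, cancelling the factors $a$ in \eqref{eq:PQ} gives $r=G'a$ and $s=G'(1/r)$. By Lemma~\ref{lem:exp}, in either case the distance to $P$ is comparable to $\|u\|$, where
\[
u(x,y)=c'(x,y)-c(x,y)+\log Z-\log s(x)-\log r(y).
\]
Composing with $\Pi$ on both sides removes the last three terms, so $\delta_0\le\|u\|$. Also, if $r_0,s_0\asymp1$ are constants with $r_0s_0=Z$, then
\begin{equation}\label{eq:u}
\|u\|\lesssim\delta+\|r-r_0\|+\|s-s_0\| .
\end{equation}

For $S'$, let $v_0=Z^{-1/2}$. Then
\[
G'(v-v_0)+\frac{v-v_0}{vv_0}=\frac1{v_0}-G'v_0=\sqrt Z\,(1-P1)+(G-G')v_0 .
\]
Take the inner product with $v-v_0$. Since $G'$ is positive semidefinite, $\|v-v_0\|\lesssim\delta+\eta$. Now \eqref{eq:u} with $r_0=s_0=\sqrt Z$ gives the upper bound for $S'$.

For $P'$, we have $r=ZPa+(G'-G)a$, so
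\begin{equation}\label{eq:r}
\big|\,\|\Pi r\|-Z\beta\,\big|\lesssim\delta .
\end{equation}
Take $r_0=\int r$ and $s_0=Z/r_0$. Then $s-s_0=G'(1/r-1/r_0)+(G'1-Z)/r_0$ has norm $\lesssim\|\Pi r\|+\delta+\eta$. Together with \eqref{eq:u} and \eqref{eq:r}, this gives the upper bound for $P'$.

Finally, integrating $u$ in $x$ gives a function of norm at most $\|u\|$, whose mean-zero part is $\Pi(C'-C)1-\Pi\log r$. Hence $\|\Pi r\|\lesssim\|\Pi\log r\|\le\|u\|+\delta$, and \eqref{eq:r} gives the bound for $\beta$.
\end{proof}

Apply this on $(M,\mu)$ with $c'=c_Q$, $a=a_Q$ and $Z=g_0$. By Section~\ref{sec:spectral}, $\eta=0$ and $\delta_0=\delta$. Thus, for every $Q$ and with constants depending only on $b$,
\begin{equation}\label{eq:reduction}
\|S_Q-P\|\asymp\|C_Q-C\|,\qquad \|P_Q-P\|\asymp\|C_Q-C\|+\beta_Q .
\end{equation}

\section{Covariance operators in the infinite-delay limit}\label{sec:cov}

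\subsection{A Hilbert inequality with vector weights}

The norm of a matrix is at least the norm of each row. For the following matrices the converse holds, up to a factor independent of their size. The lemma is of the same type as the weighted Hilbert inequality of Montgomery and Vaughan \cite{MV74}; see also \cite{PL}. Its first step uses the three-point symmetrization familiar from the theory of the Cauchy integral \cite{MelV}. The kernels in its last step appear in \cite{MVaa}.

\begin{lem}\label{lem:hilbert}
Let $t_1,\dots,t_n\in\R$ and $v_1,\dots,v_n\in\C^d$, with $\langle v_k,v_l\rangle=0$ whenever $k\ne l$ and $t_k=t_l$. Put $H_{kl}=\langle v_k,v_l\rangle/(t_k-t_l)$ if $t_k\ne t_l$, and $H_{kl}=0$ otherwise. Then, with a constant depending only on $d$,
\[
\|H\|\lesssim\max_k\Big(\sum_l|H_{kl}|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
By a small perturbation we may assume that the $t_k$ are distinct. We discard zero vectors, and scale the others so that every row has norm at most $1$. Put $w_k=|v_k|^2$ and $t_{kl}=|t_k-t_l|$, and order the indices so that $w_1\ge w_2\ge\cdots$.

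Partition the unit sphere of $\C^d$ into $n_d$ sets of diameter at most $1$, and sort the indices into classes according to the set containing $v_k/|v_k|$. For distinct $k,l$ in one class,
\begin{equation}\label{eq:class}
|H_{kl}|\ge\frac{\sqrt{w_kw_l}}{2t_{kl}} .
\end{equation}

\emph{Step 1: a packing estimate.} Fix $t\in\R$ and $r>0$. Restrict all sums to the indices $k$ of one class with $|t_k-t|\le r$ and $w_k\le r$. Put $W=\sum_kw_k$ and $s_k=\sum_{l\ne k}w_l/(t_k-t_l)$. In the expansion of $\sum_kw_ks_k^2$, the terms with three distinct indices cancel, because the cyclic sum of $1/((t_j-t_k)(t_j-t_l))$ is zero. By \eqref{eq:class},
\[
\sum_kw_ks_k^2=\sum_lw_l\sum_{k\ne l}\frac{w_kw_l}{t_{kl}^2}\le4W .
\]
Symmetrization and the Cauchy--Schwarz inequality now give
\[
W^2-rW\le\sum_{k\ne l}w_kw_l=2\sum_kw_k(t_k-t)s_k\le4rW,
\]
so $W\le5r$.

Return to the full index set. Let $\pi_{kl}=\min(1,w_k/t_{kl})$ for $l>k$, and $\pi_{kl}=0$ otherwise. Applying the last bound to every class, with $t=t_k$ and $r=2^iw_k$, gives
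\begin{equation}\label{eq:pack}
\sum_lw_l\pi_{kl}^2\le\sum_{i\ge0}4^{1-i}\cdot5n_d2^iw_k\lesssim w_k .
\end{equation}

\emph{Step 2: the matrix $B_{kl}=|H_{kl}|\pi_{kl}$ is bounded.} By \eqref{eq:pack} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Bw}
\sum_lB_{kl}\sqrt{w_l}\lesssim\sqrt{w_k}.
\end{equation}
Let $j<k$ lie in one class, and let $l>k$ be arbitrary. At least one of $t_{jl}$ and $t_{kl}$ is at least $t_{jk}/2$. If $t_{jl}\ge t_{jk}/2$, then $\pi_{jl}\le2\pi_{jk}$ and $|H_{jl}|\le2\sqrt{w_jw_l}/t_{jk}$. By \eqref{eq:class}, $B_{jl}\le8B_{jk}\sqrt{w_l/w_k}$. If $t_{kl}\ge t_{jk}/2$, then $\pi_{kl}\le2\pi_{jk}$ because $w_k\le w_j$, and in the same way $B_{kl}\le8B_{jk}\sqrt{w_l/w_j}$. Using \eqref{eq:Bw},
\[
\sum_lB_{jl}B_{kl}\le8B_{jk}\Big(\sum_lB_{kl}\sqrt{w_l/w_k}+\sum_lB_{jl}\sqrt{w_l/w_j}\Big)\lesssim B_{jk}.
\]
Let $B'$ consist of the rows of $B$ in one class, and let $B''$ be its square submatrix with columns in that class. Since the rows of $B$ have norm at most $1$, we have shown that $B'B'^*\lesssim \mathrm{Id}+B''+B''^*$ entrywise. All entries are nonnegative, so $\|B'\|^2\lesssim1+2\|B'\|$. Hence $\|B'\|\lesssim1$, and summing over the classes gives $\|B\|\lesssim1$.

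\emph{Step 3: positivity.} The matrices
\[
G^\pm_{kl}=\frac{\langle v_k,v_l\rangle}{w_k+w_l\pm i(t_k-t_l)}
\]
are the Gram matrices of the functions $s\mapsto v_ke^{-(w_k\mp it_k)s}$ in $L^2((0,\infty);\C^d)$. They are therefore positive semidefinite. Their diagonal entries are $1/2$, and for $k<l$,
\[
|G^\pm_{kl}\pm iH_{kl}|=|H_{kl}|\,\frac{w_k+w_l}{|w_k+w_l+it_{kl}|}\le2B_{kl}.
\]
Since $iH$ is Hermitian, we obtain $\pm iH\le G^\pm\pm iH\le(\tfrac12+4\|B\|)\,\mathrm{Id}$ as quadratic forms.
\end{proof}

\subsection{The two-sided estimate}

\begin{prop}\label{prop:cov}
With constants depending only on $d$, $\ \sup_{R\ge Q}\|C_R-C\|\asymp\gamma(Q)$.
\end{prop}

\begin{proof}
As in the saturation theory of ergodic averages \cite{BW}, the idea is to compare $Y$ with coboundaries $H-UHU^*$.

\emph{Upper bound.} Divide $(-\pi,\pi]$ into $7Q$ equal arcs $I_k$, with midpoints $\theta_k$. Each has length less than $1/Q$. Put $E_k=E(I_k)$ and $U_0=\sum_ke^{i\theta_k}E_k$, so that $\|U-U_0\|\le1/(2Q)$. Define
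\[
Y_0=\sum_kE_kYE_k,\qquad H=\sum_{k\ne l}\frac{E_kC_1E_l}{Q(1-e^{i(\theta_k-\theta_l)})}.
\]
Since $E_kCE_l=0$ for $k\ne l$, we have $Y=Y_0+Q(H-U_0HU_0^*)$. Hence
\[
\|Y-Q(H-UHU^*)\|\le\|Y_0\|+\|H\|.
\]
The coboundary telescopes in \eqref{eq:avg}, so for $R\ge Q$,
\begin{equation}\label{eq:upper}
\|C_R-C\|\le\|Y_0\|+3\|H\| .
\end{equation}
By \eqref{eq:HSdiag}, $\|Y_0\|\le\max_k\|E_kYE_k\|_{\HS}\le\sqrt2\,\gamma(Q)$.

To estimate $H$, choose an orthonormal basis $(\phi_{k,j})_j$ of $\ran(E_kJ)$ consisting of eigenvectors of $E_kC_1E_k$. The operator $H$ acts on the span of these bases and vanishes on its orthogonal complement. Put $t_k=\tan(\theta_k/2)$ and $v_{k,j}=(1+it_k)J^*\phi_{k,j}\in\C^d$. For fixed $k$, these vectors are orthogonal. The identity
\[
1-e^{i(\theta_k-\theta_l)}=\frac{-2i(t_k-t_l)}{(1-it_k)(1+it_l)}
\]
shows that for $k\ne l$,
\[
\langle\phi_{k,j},H\phi_{l,j'}\rangle=\frac i{2Q}\,\frac{\langle v_{k,j},v_{l,j'}\rangle}{t_k-t_l}.
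\]
By Lemma~\ref{lem:hilbert} and \eqref{eq:HS},
\[
\|H\|^2\lesssim\max_k\|E_kH\|_{\HS}^2=\max_k\sum_{l\ne k}\frac{\Lambda(I_k\times I_l)}{Q^2|1-e^{i(\theta_k-\theta_l)}|^2}.
\]
For $\theta\in I_k$ and $\theta'\in I_l$, the denominator is $\gtrsim1+Q^2|\theta-\theta'|^2$. Thus $\|H\|\lesssim\gamma(Q)$, and \eqref{eq:upper} gives the upper bound.

\emph{Lower bound.} Let $\delta=\sup_{R\ge Q}\|C_R-C\|$ and $\Sigma_R=\sum_{q<R}U^qYU^{-q}$. Since $\Sigma_R=\Sigma_{R+Q}-U^R\Sigma_QU^{-R}$, we have $\|\Sigma_R\|\le(R+2Q)\delta$ for every $R\ge1$. With $r=Q/(Q+1)$, form the Abel mean
\[
W=(1-r)\sum_{q\ge0}r^qU^qYU^{-q}=(1-r)^2\sum_{R\ge1}r^{R-1}\Sigma_R .
\]
Then $\|W\|\le3\delta$ and $Y=(Q+1)W-QUWU^*$.

Let $I$ be an arc of length $1/Q$ with midpoint $\theta_0$. The operator $\Psi=(Q+1-Qe^{i\theta_0}U^*)^{-1}$ has norm at most $1$, and
\[
E(I)Y\Psi=E(I)W-QE(I)(U-e^{i\theta_0})WU^*\Psi .
\]
Hence $\|E(I)Y\Psi\|\le\frac32\|W\|\le\frac92\delta$. For a Borel set $A\subset I$, the operator $E(A)Y\Psi E(A^c)$ equals $E(A)C_1\Psi E(A^c)$. It has rank at most $d$, so its squared Hilbert--Schmidt norm is at most $\frac{81}4d\delta^2$. For $\theta\in I$ and $\theta'\in\T$,
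\[
|Q+1-Qe^{i(\theta_0-\theta')}|^2\le1+2Q^2|\theta_0-\theta'|^2\le4(1+Q^2|\theta-\theta'|^2).
\]
It follows from \eqref{eq:HS} that
\[
\iint_{A\times A^c}\frac{d\Lambda(\theta,\theta')}{1+Q^2|\theta-\theta'|^2}\le81d\,\delta^2 .
\]
Divide $I$ into $n$ equal subarcs, and include each in $A$ independently with probability $1/2$. If $\theta\in I$ and $\theta'$ lies outside the subarc of $\theta$, then $(\theta,\theta')\in A\times A^c$ with probability at least $1/4$. Taking expectations and letting $n\to\infty$ gives $\gamma(Q)\le18\sqrt d\,\delta$.
\end{proof}

\begin{rk}
Our constant in the upper bound grows exponentially with $d$. It becomes absolute if $\Lambda$ is replaced by $\tau\times\tau$ in \eqref{eq:gamma}. Indeed, the map
\[
\phi\mapsto\big(\langle E_kf_i,\phi\rangle/\tau(I_k)^{1/2}\big)_{k,i},
\]
with $k$ restricted to $\tau(I_k)>0$, is a contraction. Through it, $H$ is the pullback of $d$ copies of the scalar matrix with zero diagonal and entries $(\tau(I_k)\tau(I_l))^{1/2}/(Q(1-e^{i(\theta_k-\theta_l)}))$. Lemma~\ref{lem:hilbert} with $d=1$ applies to that matrix.
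\end{rk}

\section{Proof of Theorems~\ref{thm:rate} and~\ref{thm:shape} and Corollary~\ref{cor:rates}}\label{sec:proofs}

\paragraph{Proof of Theorem~\ref{thm:rate}.} Claims (i) and (ii) follow from \eqref{eq:reduction} and Proposition~\ref{prop:cov}. For (iii), note from \eqref{eq:cQ} that
\begin{equation}\label{eq:slow}
0<a_Q\le1,\qquad |a_Q\circ T-a_Q|\le\frac b{2Q}.
\end{equation}
Bessel's inequality gives $\sum_{\theta\in\Gamma}(1+Q^2|e^{i\theta}-1|^2)|\langle z_\theta,a_Q\rangle|^2\le1+b^2/4$. Since $\beta_Q^2=\sum_{\theta\ne0}\lambda_\theta^2|\langle z_\theta,a_Q\rangle|^2$, the stated bound follows. It tends to zero because $\sum_\theta\lambda_\theta<\infty$. \qed

\paragraph{Proof of Corollary~\ref{cor:rates}.} (i) Here $C=0$ and $\beta_Q=0$, so by \eqref{eq:reduction} both errors are comparable to $\|C_Q\|$. Using $\Lambda\le\tau\times\tau$ and summing over arcs of length $1/Q$, we get $\|C_Q\|\lesssim\gamma(Q)\lesssim\sup_I\tau(I)$. Conversely, let $|I|=1/Q$ and $\phi=E(I)f_i$. Then $\|\phi\|^2=\nu_{ii}(I)$ and
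\[
\langle\phi,C_Q\phi\rangle\ge\frac1Q\sum_{q<Q}\Big|\int_Ie^{iq\theta}\,d\nu_{ii}\Big|^2\ge\cos^2(\tfrac12)\,\nu_{ii}(I)^2 .
\]
Choosing the best $i$ gives $\|C_Q\|\gtrsim\tau(I)$.

(ii) Pairs of distinct atoms contribute $O(Q^{-2})$ to the integral in \eqref{eq:gamma}. So does the product of the continuous part with itself. For an atom $\theta$,
\[
\int_\T\frac{\tr(\nu(\{\theta\})\varrho(\theta'))}{1+Q^2|\theta-\theta'|^2}\,d\theta'=\frac\pi Q\tr(\nu(\{\theta\})\varrho(\theta))+o(1/Q).
\]
The number $\gamma(Q)^2$ is at least the largest of these integrals, and at most twice their sum plus $O(Q^{-2})$. This proves the claim for $S_R$. Under the arithmetic condition, $\sum_{\theta\ne0}g_\theta/|\theta|\le\sum_nb^ne^{\kappa n}/n!<\infty$. Then $\beta_Q=O(1/Q)$ by Theorem~\ref{thm:rate}(iii), which gives the claim for $P_R$.

(iii) If $Y=0$, then $C_Q=C$, and so $S_Q=P$, for all $Q$. Otherwise, use \eqref{eq:reduction} and the identity $Y=(Q+1)(C_{Q+1}-C)-QU(C_Q-C)U^*$. \qed

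\begin{rk}
In case (i), $C_Q$ has rank at most $dQ$ and trace $\int|f|^2d\mu$. If $f\neq0$, its Hilbert--Schmidt norm is therefore at least of order $Q^{-1/2}$. The same holds for $P_Q-P$, whose kernel is pointwise comparable in absolute value to the kernel $u$ in the proof of Proposition~\ref{prop:compare}. So the rate $1/Q$ cannot be obtained by estimating $\|P_Q-P\|_{\HS}$.
\end{rk}

\paragraph{Proof of Theorem~\ref{thm:shape}.} Put $D_Q=d_Q^2/\epsilon$ and $D=\int|f|^2d\mu-c$. Both take values in $[0,2b]$. Let $K^h$ have kernel $h(D)$. The kernel
\[
u=D_Q-D=\tfrac12\big(e_Q(x)+e_Q(y)\big)-(c_Q-c)
\]
is a $3b$-multiplier. Its operator sends $1$ to $e_Q/2$, and its compression by $\Pi$ is $C-C_Q$. Hence $\|u\|\asymp\|C_Q-C\|+\|e_Q\|$, which tends to zero.

The coefficients of $D$ with respect to the $\chi_\theta$ form an element of the convolution algebra $\ell^1(\Gamma)$, whose Gelfand transform takes values in $[0,2b]$. The functions $h'$ and $1/h'$ are holomorphic near this interval. By the holomorphic functional calculus (the Wiener--L\'evy theorem), $h'(D)$ and $1/h'(D)$ are absolutely convergent series in the $\chi_\theta$. Each $\chi_\theta$ is a $1$-multiplier, so $\|h'(D)u\|\asymp\|u\|$.

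Let $w=h(D_Q)-h(D)$. Since $h'\neq0$, the product $uw$ has constant sign and $|uw|\asymp u^2$. Taylor's theorem gives $|w-h'(D)u|\lesssim u^2$. Therefore
\[
\|w-h'(D)u\|\lesssim\min(\|u^2\|,\|uw\|)\lesssim\min(\|u\|,\|w\|).
\]
It follows that $\|w\|\asymp\|u\|$, and \eqref{eq:reduction} completes the proof. \qed

\section{Data-driven approximation}\label{sec:data}

In this section Assumption~\ref{as:2} holds, and we enlarge $b$ so that $|y_n|^2\le b$ for all $n$. On $\{0,\dots,N-1\}$, let $C_{Q,N}$ and $C_{\infty,N}$ have the Gram kernels $c_Q(x_n,x_{n'})$ and $\sum_\theta m_\theta e^{i(n-n')\theta}$. By \eqref{eq:P}, the kernel of $P_{\infty,N}$ is the exponential of the latter, divided by $g_0$. Proposition~\ref{prop:compare} therefore applies.

The vectors $\zeta_\theta(n)=e^{in\theta}$ have unit norm, and $\langle\zeta_\theta,\zeta_{\theta'}\rangle\to0$ as $N\to\infty$ if $\theta\ne\theta'$. We write
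\[
A_{q,N}(\theta)=\frac1N\sum_{n=q}^{q+N-1}e^{-in\theta}y_n\in\C^d .
\]

\begin{lem}\label{lem:hankel}
Condition (c) implies $\|C_{Q,N}-C_{\infty,N}\|\to0$ as $\min(Q,N)\to\infty$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and a finite set $\Theta$ of atoms with $\sum_{\theta\notin\Theta}m_\theta\le\varepsilon$. Put $L=N+Q$, and write $y_n=s_n+r_n$ with $s_n=\sum_{\theta\in\Theta}A_{0,L}(\theta)e^{in\theta}$. Fix $p,q\ge0$. By (c), the averages over $n<L$ of $\langle s_{n+p},s_{n+q}\rangle$, $\langle s_{n+p},y_{n+q}\rangle$ and $\langle y_{n+p},s_{n+q}\rangle$ all tend to $\sum_{\theta\in\Theta}m_\theta e^{i(q-p)\theta}$. Together with Assumption~\ref{as:2}, this gives
\begin{equation}\label{eq:corr}
\frac1L\sum_{n<L}\langle r_{n+p},r_{n+q}\rangle\longrightarrow\int_{\T\setminus\Theta}e^{i(q-p)\theta}\,d\tau(\theta).
\end{equation}

For a scalar sequence $\xi$, let $\mathsf H_{N,Q}(\xi)=(\xi_{n+q})_{n<N,\,q<Q}$, with the Euclidean operator norm. Denoting coordinates by superscripts, we have the matrix identity
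\begin{equation}\label{eq:hankel}
C_{Q,N}=\frac1{NQ}\sum_{j=1}^d\mathsf H_{N,Q}(y^j)\,\mathsf H_{N,Q}(y^j)^* .
\end{equation}
We claim that for $B\le\min(Q,N)$,
\begin{equation}\label{eq:blocks}
\frac{\|\mathsf H_{N,Q}(\xi)\|^2}{NQ}\le4\,\frac{\|\mathsf H_{L,B}(\xi)\|^2}{LB}.
\end{equation}
Both sides are symmetric in $N$ and $Q$, so we may assume $Q\le N$. Split the columns into $\lceil Q/B\rceil\le2Q/B$ consecutive blocks of at most $B$ columns. Each block is a submatrix of $\mathsf H_{L,B}(\xi)$, and the squared norm of the matrix is at most the sum of the squared norms of the blocks. Since $L\le2N$, the claim follows.

The left side of \eqref{eq:corr} is the $(p,q)$ entry of $L^{-1}\sum_j\mathsf H_{L,B}(r^j)^*\mathsf H_{L,B}(r^j)$. Bounding the norm of this matrix by its Hilbert--Schmidt norm, we get, for each $j$ and $B$,
\[
\limsup_{\min(Q,N)\to\infty}\frac{\|\mathsf H_{N,Q}(r^j)\|^2}{NQ}\le4\bigg(\frac1{B^2}\sum_{p,q<B}\Big|\int_{\T\setminus\Theta}e^{i(q-p)\theta}\,d\tau\Big|^2\bigg)^{1/2}.
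\]
By Wiener's lemma, as $B\to\infty$ the right side tends to $4(\sum_{\theta\notin\Theta}m_\theta^2)^{1/2}\le4\varepsilon$.

Since $\|\mathsf H_{N,Q}(y^j)\|^2\le bNQ$, replacing $y$ by $s$ changes \eqref{eq:hankel} by at most $4d(\sqrt{b\varepsilon}+\varepsilon)+o(1)$ in norm. The resulting operator has kernel
\[
\sum_{\theta\in\Theta}|A_{0,L}(\theta)|^2e^{i(n-n')\theta}+O(1/Q),
\]
uniformly in $n,n'$, because the terms with two distinct frequencies are geometric sums in $q$. By (c), it lies within $\varepsilon+o(1)$ of $C_{\infty,N}$. Now let $\varepsilon\to0$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:joint}.} We treat both normalizations together. Clearly (a) implies (b).

Assume (c). In Proposition~\ref{prop:compare}, $\delta\to0$ by Lemma~\ref{lem:hankel}. With $a(n)=a_Q(x_n)$, the other two quantities satisfy
\[
\eta\le\sum_{\theta\ne0}\lambda_\theta|\langle\zeta_\theta,1\rangle|,\qquad \beta\le\sum_{\theta\ne0}\lambda_\theta|\langle\zeta_\theta,a\rangle| .
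\]
Each inner product has modulus at most $1$. By summation by parts and \eqref{eq:slow}, its modulus is also at most $(2/N+b/(2Q))/|1-e^{i\theta}|$. So $\eta,\beta\to0$ by dominated convergence, and (a) follows.

Assume (b), and fix an atom $\theta$, which is nonzero. Write $A_{q,N}=A_{q,N}(\theta)$. Proposition~\ref{prop:compare} gives $\|\Pi(C_{N,N}-C_{\infty,N})\Pi\|\to0$. Since $\|\Pi\zeta_\theta-\zeta_\theta\|\to0$ and $\langle\zeta_\theta,C_{\infty,N}\zeta_\theta\rangle\to m_\theta$,
\begin{equation}\label{eq:windows}
\frac1N\sum_{q<N}|A_{q,N}|^2=\langle\zeta_\theta,C_{N,N}\zeta_\theta\rangle\longrightarrow m_\theta .
\end{equation}
On the other hand, for fixed $B$,
\[
|A_{q,N}|\le\frac1N\sum_{n=q}^{q+N-1}\Big|\frac1B\sum_{p<B}e^{-ip\theta}y_{n+p}\Big|+O(B/N).
\]
By Assumption~\ref{as:2}, the right side tends to $\int|B^{-1}\sum_{p<B}e^{-ip\theta}U^pf|\,d\mu$. The convergence is uniform in $0\le q\le N$, since the sum is a difference of two initial sums of length at most $2N$. Letting $B\to\infty$, the mean ergodic theorem gives
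\begin{equation}\label{eq:maxwindow}
\limsup_{N\to\infty}\max_{0\le q\le N}|A_{q,N}|^2\le m_\theta .
\end{equation}
We also have $|A_{q,N}|^2\le|A_{0,N}|^2+4bq/N$. Fix $0<s<1$. Using this bound for $q<sN$ and \eqref{eq:maxwindow} for the other terms of \eqref{eq:windows}, we find
\[
m_\theta\le s\big(\liminf_N|A_{0,N}|^2+4bs\big)+(1-s)m_\theta .
\]
Thus $\liminf_N|A_{0,N}|^2\ge m_\theta-4bs$. Letting $s\to0$ and using \eqref{eq:maxwindow} proves (c).

Finally, Birkhoff's theorem applied to $\bar z_\theta f$ gives $A_{0,N}(\theta)\to z_\theta(x_0)\int\bar z_\theta f\,d\mu$ for almost every $x_0$. The limit has squared length $m_\theta$. There are countably many atoms, so (c) holds almost everywhere. \qed

\paragraph{Proof of Corollary~\ref{cor:spec}.} We have $P_{\infty,N}=\sum_\theta\lambda_\theta\langle\zeta_\theta,\cdot\,\rangle\zeta_\theta$, with $\sum_\theta\lambda_\theta<\infty$. Choose finite sets $\Theta_N$ increasing to $\Gamma$ so slowly that the Gram matrix of $(\zeta_\theta)_{\theta\in\Theta_N}$ differs from the identity by $o(1)$ in norm, and orthonormalize these vectors. By Theorem~\ref{thm:joint}, $P_{Q,N}$ and $S_{Q,N}$ are within $o(1)$ of a self-adjoint matrix whose nonzero eigenvalues are $(\lambda_\theta)_{\theta\in\Theta_N}$, with orthonormal eigenvectors $\zeta_\theta+o(1)$. The resolvent of this matrix is uniformly bounded on the boundary of the disk. Integrating the resolvent identity over the boundary proves the first claim. The second follows because the cyclic shift sends $\zeta_\theta$ to within $2N^{-1/2}$ of $e^{i\theta}\zeta_\theta$. \qed

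\section{Examples and discussion}\label{sec:examples}

The following examples show that four natural strengthenings of our results are false. In each of them $\epsilon=2$ and $F$ has mean zero, so $f=F$.

\paragraph{Resonant numbers of delays.} Let $T$ be the rotation of $\T$ by $\omega$, with $\omega/\pi$ irrational, and let $F(v)=\cos v$. A direct computation gives $\|C_Q-C\|=|\sin Q\omega|/(4Q|\sin\omega|)$. This is $O(Q^{-2})$ along a subsequence, while $\gamma(Q)$ has order $1/Q$. The supremum in Theorem~\ref{thm:rate}(i) is therefore needed.

\paragraph{Small divisors in the diffusion maps normalization.} Let $T$ be the product of the same rotation with the fair Bernoulli shift on $\{\pm1\}^{\mathbb Z}$, and let
\[
F(v,\xi)=\big(\cos v,\ \sin v,\ \xi_0e^{(\cos v)/2}\big).
\]
Off the diagonal, $\Lambda$ is a positive multiple of Lebesgue measure, so $\|S_Q-P\|=O(1/Q)$. The kernel of $P$ is a constant times $e^{\cos(v-v')}$ and does not depend on $\omega$. All Fourier coefficients of $e^{\cos v}$ are positive, so $P$ is injective on functions of $v$. Also,
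\[
a_Q(v)=\exp\Big(-\frac12-\frac1{2Q}\sum_{q<Q}e^{\cos(v+q\omega)}\Big).
\]
These formulas define $\beta_Q(\omega)$ as a continuous function of all $\omega\in\T$. If $\omega/\pi$ is rational, $a_Q$ converges uniformly to a nonconstant function, and so $\beta_Q(\omega)$ has a positive limit.

Given any sequence $\varepsilon_Q\to0$, the sets $\{\omega:\beta_Q(\omega)>\varepsilon_Q\text{ for some }Q\ge n\}$ are thus open and dense. By Baire's theorem, their intersection contains some $\omega$ with $\omega/\pi$ irrational. For this system, $\|P_Q-P\|\gtrsim\varepsilon_Q$ infinitely often. Hence $P_Q$ can converge arbitrarily slowly while $S_Q$ converges at rate $1/Q$. By Theorem~\ref{thm:rate}(ii), $S_Q$ is never worse than $P_Q$ by more than a constant factor.

\paragraph{Phase drift in the basin of a physical measure.} On $\T^2$, consider the analytic flow
\[
\dot u=1-\cos u,\qquad \dot v=1+\sin u,
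\]
with $T=\Phi^1$ and $F=(\cos v,\sin v)$. Every orbit tends to the circle $X=\{u=0\}$, on which $T$ is an ergodic rotation. So $T$ is uniquely ergodic, and every point satisfies Assumption~\ref{as:2}. Assumptions 1--4 of \cite{DG} hold, and $P_Q=P$ for every $Q$.

Off $X$, the quantity $\cot(u/2)$ decreases at unit speed, and integration gives $v(t)=t-2\log t+\mathrm{const}+o(1)$. Therefore
\[
|A_{0,N}(1)|^2=\frac12\Big|\frac1N\sum_{n=1}^Nn^{-2i}\Big|^2+o(1)\longrightarrow\frac1{10},\qquad\text{whereas } m_1=\frac12 .
\]
By Theorem~\ref{thm:joint}, the joint limit fails at every point outside $X$. Thus ``$\mu$-almost every point'' in that theorem cannot be replaced by ``Lebesgue-almost every point of the basin''.

\paragraph{The sampling error is not controlled by the spectral measure.} Let $T(u,v)=(u+\alpha,v+u)$ on $\T^2$, with $\alpha/\pi$ irrational, and let $F=(\cos v,\sin v)$. Then $\nu$ is a constant matrix times Lebesgue measure and does not depend on $\alpha$. In particular, $C_{\infty,N}=0$.

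Fix $Q$ and $N\ge2$, and let $\alpha\to0$. The kernel of $C_{Q,N}$ tends uniformly to $\cos((n-n')u)$. The compression of this kernel by $\Pi$ is positive semidefinite, has rank at most $2$, and has trace $1-|\langle\zeta_u,1\rangle|^2$. The mean of its norm over $u$ is therefore at least $\frac12(1-1/N)\ge\frac14$. By Proposition~\ref{prop:compare}, for small $\alpha$ the mean of $\|P_{Q,N}-P_{\infty,N}\|$ exceeds an absolute positive constant.

So the spectral measure, which determines the rate for $S_Q$, gives no rate in Theorem~\ref{thm:joint}. A quantitative form of that theorem requires further information about the dynamics, such as bounds on higher-order correlations.

\end{document}
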